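\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
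\newcommand{\Val}{\mathrm{Val}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Constancy of normalized volumes]{On the constancy problem of normalized volumes of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized volume of a klt singularity strictly increases under every flat deformation, over a smooth base, which is not $\bQ$-Gorenstein. Nothing is assumed about the nearby fibers. Thus constancy of the normalized volume is a numerical criterion for a deformation to be $\bQ$-Gorenstein. We deduce bounds on local fundamental groups and Cartier indices which hold in all flat deformations of a given klt singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $x\in(X,D)$ be a complex klt singularity of dimension $n$. Following C. Li \cite{li18}, its \emph{normalized volume} is
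\begin{equation}\label{eq_def}
\hvol(x,X,D):=\inf_{v\in\Val_{X,x}}A_{(X,D)}(v)^n\,\vol(v),
\end{equation}
where $\Val_{X,x}$ is the set of real valuations centered at $x$, $A_{(X,D)}$ is the log discrepancy, and $\vol$ is the volume of a valuation.

The behavior of this invariant in $\bQ$-Gorenstein families is well understood. Liu \cite{liu17} proved a weak form of lower semi-continuity. Blum and Liu \cite{bl21} proved lower semi-continuity in the Zariski topology, and Xu \cite{xu20} proved constructibility. However, many deformations of klt singularities are not $\bQ$-Gorenstein, and their fibers need not be $\bQ$-Gorenstein either. For instance, the product of $\bA^1$ with the cone over a twisted cubic deforms to the cone over a cubic scroll.
\medskip

For families of stable varieties, Koll\'ar showed that the $\bQ$-Gorenstein condition follows from the constancy of one number, the canonical volume \cite[Chapter 5]{kol23}. This suggests a local question.

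\begin{que}\label{mainque}
Is a flat deformation of a klt singularity $\bQ$-Gorenstein as soon as it preserves the normalized volume?
\end{que}

Our main result gives a positive answer. To state it for arbitrary nearby fibers, we extend \eqref{eq_def} to pairs having a \emph{klt modification}, that is, a small klt model on which the log canonical divisor is relatively ample. Log discrepancies are then measured on that model (see Definition \ref{def_mod}).

\begin{thm}\label{mainthm}
Let $\pi:(\cX,\cD)\to T$, with a section $\sigma$, be a flat family of normal singularities over a smooth complex variety. Assume that $(\cX_o,\cD_o)$ is klt at $\sigma(o)$ for a closed point $o\in T$. Then for a very general closed point $t\in T$, the pair $(\cX_t,\cD_t)$ has a klt modification near $\sigma(t)$, and
\begin{equation}\label{eq_main}
\hvol(\sigma(t),\cX_t,\cD_t)\geq\hvol(\sigma(o),\cX_o,\cD_o).
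\end{equation}
If equality holds, then $K_{\cX/T}+\cD$ is $\bQ$-Cartier at $\sigma(o)$. In particular, the nearby fibers are then klt along $\sigma$.
\end{thm}

When all fibers are klt, the conclusion holds in the Zariski topology.

\begin{thm}\label{zariski}
In the situation of Theorem \ref{mainthm}, assume that $(\cX_t,\cD_t)$ is klt at $\sigma(t)$ for every closed point $t\in T$. Then
\begin{enumerate}
\item the function $t\mapsto\hvol(\sigma(t),\cX_t,\cD_t)$ is constructible and lower semi-continuous;
\item the family is $\bQ$-Gorenstein along $\sigma$ over every smooth locally closed subvariety on which this function is constant.
\end{enumerate}
\end{thm}

One consequence concerns quotient singularities. In dimension two, the inequality below goes back to Koll\'ar and Shepherd-Barron \cite[Section 7]{ksb88}.

\begin{cor}\label{quot}
Let $G,G'\subset\mathrm{GL}_n(\bC)$ be finite groups without pseudo-reflections. If a flat deformation of $0\in\bA^n/G$ over a smooth base has general singularity $\bA^n/G'$ along a section through $0$, then $|G'|\leq|G|$. If $|G'|=|G|$, the deformation is $\bQ$-Gorenstein.
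\end{cor}

The scope of these results is limited. They extend the semi-continuity theory by established methods, and they do not settle any of the central open problems of K-stability. The point we believe to be new is the equality case of Theorem \ref{mainthm}.
\medskip

The proof has three steps. First we replace $\cX$ by a small model $\cY$ on which $K+\cD$ is relatively ample. This idea is due to Koll\'ar and Shepherd-Barron \cite{ksb88}; see Ishii \cite{ish91} for higher dimensions, and Sato and Takagi \cite{st23} for the deformation of klt singularities without a $\bQ$-Gorenstein hypothesis on the total space. Next we specialize ideals while keeping their colengths fixed, as in \cite{liu17}. Finally, if $\cY\neq\cX$, then log discrepancies on $\cY_o$ exceed those on $\cX_o$ by the order along a divisor containing the whole fiber over $\sigma(o)$. Li's properness estimate turns this into a gain which is uniform over all nearly minimizing valuations.
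\medskip

Section \ref{prelim} fixes notation and recalls the results we use. Section \ref{comparison} constructs the modification and compares the volumes. Section \ref{proofs} contains the proofs of the main theorems and the applications.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
We work over $\bC$ and follow \cite{km98,kol13}. A \emph{pair} $(X,D)$ consists of a normal variety and an effective $\bQ$-divisor. We do not require $K_X+D$ to be $\bQ$-Cartier unless the pair is said to be klt or plt. Length is denoted by $\ell$, and Hilbert--Samuel multiplicity by $\e$.

For $v\in\Val_{X,x}$, let $\fa_k(v):=\{f\in\cO_{X,x}: v(f)\geq k\}$ and
\[
\vol(v):=\lim_{k\to\infty}\frac{n!\,\ell(\cO_{X,x}/\fa_k(v))}{k^n}.
\]
This volume is always computed on $X$, even when log discrepancies are computed on another model. Valuations of infinite log discrepancy are omitted from all infima.

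\subsection{Normalized volumes of singularities}

\begin{defn}\label{def_mod}
A \emph{klt modification} of a pair $(X,D)$ is a small projective birational morphism $g:Y\to X$ such that $(Y,g_*^{-1}D)$ is klt and $K_Y+g_*^{-1}D$ is $g$-ample. If it exists, we put $A_{(X,D)}:=A_{(Y,g_*^{-1}D)}$ and define $\hvol(x,X,D)$ by \eqref{eq_def}.
\end{defn}

A klt modification is the relative Proj of $\bigoplus_m\cO_X(\lfloor m(K_X+D)\rfloor)$, so it is unique. It is the identity when $(X,D)$ is klt.

\begin{thm}\label{known}
Let $x$ be a closed point of a normal variety $X$ of dimension $n$.
\begin{enumerate}
\item \textup{(\cite{cut13})} Every graded sequence $\fb_\bullet$ of $\fm_x$-primary ideals satisfies
\[
\lim_{k\to\infty}\frac{\e(\fb_k)}{k^n}=\lim_{k\to\infty}\frac{n!\,\ell(\cO_{X,x}/\fb_k)}{k^n}.
\]
\item \textup{(\cite{li18}; see also \cite{bl21} for pairs)} If $(X,D)$ is klt at $x$, then $\hvol(x,X,D)>0$, and there is a constant $c>0$ such that
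\[
A_{(X,D)}(v)^n\,\vol(v)\geq c\,\frac{A_{(X,D)}(v)}{v(\fm_x)}\qquad\text{for all }v\in\Val_{X,x}.
\]
\item \textup{(\cite{xz21})} If $X$ is klt at $x$, then the fundamental group of the smooth locus of the germ $x\in X$ has order at most $n^n/\hvol(x,X)$. Moreover, $\hvol(0,\bA^n/G)=n^n/|G|$ for a finite linear group $G$ without pseudo-reflections.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{xu20}]\label{xu}
In a $\bQ$-Gorenstein flat family of klt singularities, the normalized volume is a constructible function on the base.
\end{thm}

\subsection{Flat families of normal singularities}\label{families}

\begin{defn}
Let $T$ be a smooth variety. A \emph{flat family of normal singularities} over $T$ consists of a flat morphism of varieties $\pi:\cX\to T$ with normal connected fibers, a section $\sigma$, and an effective $\bQ$-divisor $\cD$ whose support contains no fiber. It is \emph{$\bQ$-Gorenstein} at a point if $K_{\cX/T}+\cD$ is $\bQ$-Cartier there.
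\end{defn}

The total space $\cX$ is normal, and $\pi$ is smooth outside a set of codimension at least two in each fiber. So $\cD_t$ can be defined by restricting $\cD$ on the smooth locus of $\pi$ and taking the closure. The base change along any morphism from a smooth variety is defined in the same way.

Fix a countable algebraically closed subfield $\kappa\subset\bC$ over which the family is defined. A closed point $t\in T$ is \emph{very general} if it lies in no proper closed subset defined over $\kappa$. The fibers over such points, with their divisors and marked points, are isomorphic as schemes to the geometric generic fiber. Hence the existence of a klt modification near $\sigma(t)$ and the value of $\hvol(\sigma(t),\cX_t,\cD_t)$ are independent of the very general point $t$ and of $\kappa$. We denote this value by $V(T)$.

If a smooth subvariety $H\subset T$ contains a very general point of $T$, then its own very general points are very general in $T$. Thus $V(H)=V(T)$ whenever either side is defined. When $T$ is affine of dimension at least two, Bertini's theorem gives such a divisor $H$ through any prescribed point. By iteration, there is also such a curve.

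\section{Comparison of normalized volumes and modifications}\label{comparison}

\subsection{Modifications of deformations}

\begin{prop}\label{modif}
Let $(\cX,\cD)$ be a pair, and let $S\not\subset\Supp(\cD)$ be a normal prime Cartier divisor through a closed point $x$. Assume that $(S,\cD|_S)$ is klt. After shrinking $\cX$ around $x$, there is a klt modification $g:(\cY,\cB)\to(\cX,\cD)$ such that $S_{\cY}:=g^*S$ is a normal prime divisor and
\begin{equation}\label{eq_crepant}
K_{S_{\cY}}+\cB|_{S_{\cY}}+F=g^*(K_S+\cD|_S)
\end{equation}
for an effective $\bQ$-Cartier divisor $F$, with $-F$ ample over $S$.
\end{prop}

\begin{proof}
We may assume that $\cX$ is affine and $S$ is principal. The variety $\cX$ is smooth along the smooth locus of $S$. By inversion of adjunction \cite[Theorem 5.50]{km98}, there is a smooth open set $U\subset\cX$, containing the smooth locus of $S$, on which $(\cX,\cD+S)$ is plt. Every component of $\cD$ through $x$ meets $U$. So after shrinking, the coefficients of $\cD$ are less than one.

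Take a projective log resolution $f:\cX'\to\cX$ of $(\cX,\cD+S)$, with reduced exceptional divisor $E$. Choose a rational number $0<\epsilon<1$ which is smaller than
\begin{itemize}
\item the log discrepancy of every divisor over $(S,\cD|_S)$, and
\item the log discrepancy, with respect to $(U,\cD+S)$, of every component of $E$ whose image meets $U$.
\end{itemize}
Put $\Theta':=f_*^{-1}(\cD+S)+(1-\epsilon)E$. The pair $(\cX',\Theta')$ is plt, and it becomes klt after subtracting a small multiple of the principal divisor $f^*S$. By \cite{bchm10}, it has a $\bQ$-factorial minimal model $h:(\cW,\Theta)\to\cX$. This pair is plt, so the strict transform $S_{\cW}$ of $S$ is normal.

By the second condition on $\epsilon$ and the negativity lemma \cite[Lemma 3.39]{km98}, $h$ is small over $U$. Since $U$ is smooth, $h$ is an isomorphism over $U$. Write
\[
(K_{\cW}+\Theta)|_{S_{\cW}}=K_{S_{\cW}}+B_{\cW}=h^*(K_S+\cD|_S)-F_{\cW},
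\]
where $B_{\cW}\geq0$ is the different. Then $F_{\cW}$ is exceptional over $S$ and $-F_{\cW}$ is nef over $S$, so $F_{\cW}\geq0$. By the first condition on $\epsilon$, all coefficients of $B_{\cW}+F_{\cW}$ are less than $1-\epsilon$. The same therefore holds for $B_{\cW}$.

Suppose that an $h$-exceptional divisor meets $S_{\cW}$. As $\cW$ is $\bQ$-factorial, the intersection contains a prime divisor $P\subset S_{\cW}$. By the formula for the different of a plt pair \cite[Sections 3.3 and 4.1]{kol13}, the coefficient of $P$ in $B_{\cW}$ is at least
\[
1-\frac1m+\frac{1-\epsilon}{m}\geq1-\epsilon
\]
for some positive integer $m$. This is a contradiction, so no exceptional divisor meets $S_{\cW}$.

The fiber $h^{-1}(x)$ is connected and meets $S_{\cW}$. It lies in $h^{-1}(S)$, which is the union of $S_{\cW}$ and some exceptional divisors. Hence $h^{-1}(x)\subset S_{\cW}$, and this fiber meets no exceptional divisor. After shrinking $\cX$, the morphism $h$ is therefore small.

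Let $g:\cY\to\cX$ be the ample model of $K_{\cW}+\Theta$, which exists by the relative base point free theorem, and put $\cB:=g_*^{-1}\cD$. Then $g$ is small, $S_{\cY}=g^*S$ is the strict transform of $S$, and $(\cY,\cB+S_{\cY})$ is plt. Thus $S_{\cY}$ is normal and $g$ is a klt modification. Define $F$ by \eqref{eq_crepant}. Since $S_{\cY}$ is principal, adjunction shows that $-F$ is ample over $S$. As $F$ is exceptional, it is effective by the negativity lemma.
\end{proof}

The next corollary will be used for induction on the dimension of the base.

\begin{cor}\label{modiffam}
In the situation of Theorem \ref{mainthm}, put $x:=\sigma(o)$. Let $H\subset T$ be a smooth divisor through $o$ such that the family over $H$ is $\bQ$-Gorenstein at $x$. After shrinking $\cX$ around $x$, there is a klt modification $g:(\cY,\cB)\to(\cX,\cD)$ with the following properties.
\begin{enumerate}
\item The family $(\cY,\cB)\to T$ is flat with klt fibers.
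\item The morphism $\cY_o\to\cX_o$ is birational, and
\begin{equation}\label{eq_fiber}
K_{\cY_o}+\cB_o+F_o=g^*(K_{\cX_o}+\cD_o)
\end{equation}
with $F_o$ effective and $\bQ$-Cartier.
\item If $K_{\cX/T}+\cD$ is not $\bQ$-Cartier at $x$, then $g^{-1}(x)\subset\Supp(F_o)$.
\end{enumerate}
\end{cor}

\begin{proof}
Near $o$, choose smooth subvarieties $H=H_1\supset H_2\supset\dots\supset H_d=\{o\}$, each a divisor in the previous one. Put $S_i:=\pi^{-1}(H_i)$. By repeated inversion of adjunction, we may assume that each $(S_i,\cD|_{S_i})$ is klt and each $(S_i,\cD|_{S_i}+S_{i+1})$ is plt. Apply Proposition \ref{modif} to $S_1$, and put $Y_i:=\cY\times_TH_i$.

We claim that $Y_i$ is a normal variety, birational to $S_i$, and that $(Y_i,(\cB+F)|_{Y_i})$ is the crepant pullback of $(S_i,\cD|_{S_i})$. For $i=1$ this is \eqref{eq_crepant}. Suppose it holds for $i$. Then $(Y_i,(\cB+F)|_{Y_i}+Y_{i+1})$ is the crepant pullback of a plt pair, and $Y_{i+1}$ is an effective Cartier divisor. Since $(\cB+F)|_{Y_i}$ is effective, $Y_{i+1}$ must be the reduced strict transform of $S_{i+1}$, and it is not a component of $(\cB+F)|_{Y_i}$. It is normal because the pair is plt. Adjunction now gives the claim for $i+1$.

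The case $i=d$ proves (2), and shows that $(\cY_o,\cB_o)$ is klt. The argument also shows that local coordinates of $T$ at $o$ form a regular sequence along $\cY_o$. Hence $\cY\to T$ is flat near $\cY_o$, and its fibers are klt there by inversion of adjunction. Since $g$ is proper, (1) holds after shrinking $\cX$.

If $g^{-1}(x)$ is a point, then $g$ is an isomorphism near $x$, so $K_{\cX/T}+\cD$ is $\bQ$-Cartier at $x$. Otherwise $g^{-1}(x)$ is connected of positive dimension, hence covered by complete curves. Each of them has negative intersection with $F_o$, and so lies in $\Supp(F_o)$. This proves (3).
\end{proof}

\subsection{Normalized volumes under specialization}
We keep the notation of Corollary \ref{modiffam}. Since $g$ is small, $\cY_t\to\cX_t$ is a klt modification for general $t$, so $V(T)$ is defined. We compare it with the auxiliary invariant
\[
V_o:=\inf_{v\in\Val_{\cX_o,x}}A_{(\cY_o,\cB_o)}(v)^n\,\vol(v).
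\]

\begin{lem}\label{special}
We have $V(T)\geq V_o$.
\end{lem}

\begin{proof}
Restrict $\cX$ and $\cY$ to a smooth curve through $o$ and a very general point. We may then assume that $T$ is a curve, with geometric generic point $\bar\eta$. Fix $\epsilon>0$.

For a valuation $w$ centered at $\sigma(\bar\eta)$, we have
\[
\lct(\cY_{\bar\eta},\cB_{\bar\eta};\fa_k(w))\leq A_{(\cY_{\bar\eta},\cB_{\bar\eta})}(w)/k.
\]
Also $\e(\fa_k(w))/k^n\to\vol(w)$ by Theorem \ref{known}(1). So there is an ideal $\fa$ on $\cX_{\bar\eta}$, cosupported at $\sigma(\bar\eta)$, such that
\[
\lambda^n\,\e(\fa)\leq V(T)+\epsilon,\qquad\text{where }\lambda:=\lct(\cY_{\bar\eta},\cB_{\bar\eta};\fa).
\]
After a finite base change, which does not alter the central fibers, $\fa$ is defined on the generic fiber.

Let $\cI_k\subset\cO_{\cX}$ be the contraction of $\fa^k$. The sheaf $\cO_{\cX}/\cI_k$ is supported on $\sigma(T)$ and has no $\cO_T$-torsion. It is therefore finite and flat over $T$. Since $\cI_k\cI_l\subset\cI_{k+l}$, the ideals $\fb_k:=\cI_k\cdot\cO_{\cX_o}$ form a graded sequence of $\fm_x$-primary ideals, and $\fb_k$ has the same colength as $\fa^k$. By Theorem \ref{known}(1),
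\begin{equation}\label{eq_mult}
\lim_{k\to\infty}\e(\fb_k)/k^n=\e(\fa).
\end{equation}

Next we claim that $\lambda_k:=\lct(\cY_o,\cB_o;\fb_k)\leq\lambda/k$. Let $0<s<\lambda_k$ be rational. By inversion of adjunction, $(\cY,\cB;\cI_k^s)$ is klt near $\cY_o$. The image in $\cX$ of its non-klt locus is closed and does not contain $x$. Hence it does not contain the generic point of $\sigma(T)$. This gives $sk<\lambda$, and the claim follows.

Let $v_k$ be a divisorial valuation computing $\lambda_k$, rescaled so that $v_k(\fb_k)=1$. It is centered at $x$ on $\cX_o$. Since $\fb_k^l\subset\fa_l(v_k)$ for all $l$, we have $\vol(v_k)\leq\e(\fb_k)$. Therefore
\[
V_o\leq A_{(\cY_o,\cB_o)}(v_k)^n\,\vol(v_k)\leq\lambda^n\,\frac{\e(\fb_k)}{k^n}.
\]
By \eqref{eq_mult}, letting $k\to\infty$ gives $V_o\leq V(T)+\epsilon$.
\end{proof}

\begin{lem}\label{strict}
We have $V_o\geq\hvol(x,\cX_o,\cD_o)$. The inequality is strict if $g^{-1}(x)\subset\Supp(F_o)$.
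\end{lem}

\begin{proof}
Write $A:=A_{(\cX_o,\cD_o)}$ and $\nu:=\hvol(x,\cX_o,\cD_o)>0$. By \eqref{eq_fiber},
\[
A_{(\cY_o,\cB_o)}(v)=A(v)+v(F_o)\geq A(v),
\]
which proves the first statement.

Suppose that $g^{-1}(x)\subset\Supp(F_o)$. By the Nullstellensatz, there is an integer $N>0$ such that $NF_o$ is Cartier and $\cO_{\cY_o}(-NF_o)\subset\fm_x\cdot\cO_{\cY_o}$. Thus $v(F_o)\geq v(\fm_x)/N$ for every $v\in\Val_{\cX_o,x}$.

If $A(v)^n\vol(v)\leq2\nu$, then Theorem \ref{known}(2) gives $v(\fm_x)\geq cA(v)/(2\nu)$. In that case
\[
A_{(\cY_o,\cB_o)}(v)^n\,\vol(v)\geq\Big(1+\frac{c}{2N\nu}\Big)^n\nu.
\]
For every other $v$, the left hand side is at least $2\nu$. Taking the infimum gives $V_o>\nu$.
\end{proof}

\section{Proofs and applications}\label{proofs}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We may assume that $T$ is affine, and we argue by induction on $\dim T$. There is nothing to prove if $T$ is a point. Put $\nu:=\hvol(\sigma(o),\cX_o,\cD_o)$.

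If $\dim T=1$, then Corollary \ref{modiffam} applies with $H=\{o\}$. So $V(T)$ is defined, and Lemmas \ref{special} and \ref{strict} give
\begin{equation}\label{eq_chain}
V(T)\geq V_o\geq\nu.
\end{equation}
By Corollary \ref{modiffam}(3), the second inequality is strict unless $K_{\cX/T}+\cD$ is $\bQ$-Cartier at $\sigma(o)$.

Now let $\dim T\geq2$. Choose a smooth prime divisor $H$ through $o$ and a very general point. By induction and Section \ref{families}, $V(T)$ is defined and $V(T)=V(H)\geq\nu$. Suppose that equality holds. By induction, the family over $H$ is $\bQ$-Gorenstein at $\sigma(o)$. Hence Corollary \ref{modiffam} applies, and \eqref{eq_chain} holds with equality throughout. By Lemma \ref{strict} and Corollary \ref{modiffam}(3), $K_{\cX/T}+\cD$ is $\bQ$-Cartier at $\sigma(o)$.

In the equality case $g$ is an isomorphism near $\sigma(o)$, so the last assertion follows from Corollary \ref{modiffam}(1).
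\end{proof}

\begin{proof}[Proof of Theorem \ref{zariski}]
(1) Let $Z\subset T$ be an irreducible closed subset, and pull the family back to a resolution $Z'\to Z$. The geometric generic fiber is klt at its marked point, because it is isomorphic to a very general closed fiber. So over a dense open subset of $Z'$, a neighborhood of the section is a $\bQ$-Gorenstein flat family of klt singularities. By Theorem \ref{xu}, the normalized volume equals $V(Z')$ on a dense open subset of $Z$. Constructibility follows by Noetherian induction.

By Theorem \ref{mainthm}, the value at any closed point of $Z$ is at most $V(Z')$. A constructible function with this property for every $Z$ is lower semi-continuous.

(2) Apply the equality case of Theorem \ref{mainthm} at each closed point of the subvariety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
The normalized volume depends only on the completed local ring. By Theorem \ref{known}(3), the two sides of \eqref{eq_main} are therefore $n^n/|G'|$ and $n^n/|G|$. Both assertions follow from Theorem \ref{mainthm}.
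\end{proof}

\subsection{Applications}
The bounds which the normalized volume gives in $\bQ$-Gorenstein families extend to all flat families with klt fibers.

\begin{thm}
In the situation of Theorem \ref{zariski}, assume that $\cD=0$, and put $M:=n^n/\hvol(\sigma(o),\cX_o)$. Then for every closed point $t$ in a Zariski neighborhood of $o$,
\begin{enumerate}
\item the fundamental group of the smooth locus of the germ $\sigma(t)\in\cX_t$ has order at most $M$;
\item every $\bQ$-Cartier Weil divisor on $\cX_t$ has Cartier index at most $M$ at $\sigma(t)$.
\end{enumerate}
If the family is not $\bQ$-Gorenstein at $\sigma(o)$, then both bounds are strict for general $t$.
\end{thm}

\begin{proof}
By Theorem \ref{zariski}(1), we have $n^n/\hvol(\sigma(t),\cX_t)\leq M$ near $o$. If the family is not $\bQ$-Gorenstein at $\sigma(o)$, this inequality is strict for general $t$, by Theorem \ref{mainthm} and constructibility. So (1) follows from Theorem \ref{known}(3). A divisor of Cartier index $m$ defines a connected cyclic cover of degree $m$ of the germ, which is \'etale over the smooth locus. Hence (1) implies (2).
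\end{proof}

\begin{rem}
The converse of the criterion fails, since a $\bQ$-Gorenstein smoothing of a singular point increases the normalized volume. Two questions are left open. We have not shown that \eqref{eq_main} holds on a Zariski neighborhood of $o$ when the nearby fibers are not $\bQ$-Gorenstein. We have also not treated the equality case over a singular base.
\end{rem}

\end{document}
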